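# Reduced Shapes and Extensions of Parking Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berget and Rhoades extended the representation of $\mathfrak S_n$ on parking functions to $\mathfrak S_{n+1}$, and asked how much further it extends. We show that the largest $r$ for which it extends to $\mathfrak S_{n+r}$ is asymptotic to $12\log n/\log\log n$. For $k$-parking functions with $k\ge2$, the largest $r$ is asymptotic to an explicit multiple of $n/\log n$. The proofs use nonhomogeneous symmetric functions resembling those of Armstrong and Eu.

## 1. Introduction

Let $n$ and $k$ be positive integers. A *$k$-parking function* of length $n$ is a sequence of $n$ positive integers whose $i$th smallest entry is at most $k(i-1)+1$. The group $\mathfrak S_n$ permutes the entries, and the resulting complex representation is the *parking space* $\mathrm{Park}_n^{(k)}$.

We say that a representation of $\mathfrak S_n$ *extends by $r$ steps* if it is the restriction of a representation of $\mathfrak S_{n+r}$. It then also extends by any smaller number of steps. Let $r_k(n)$ be the supremum of those $r$ for which $\mathrm{Park}_n^{(k)}$ extends by $r$ steps.

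Under the Frobenius characteristic, restriction becomes the operator $D$ adjoint to multiplication by $h_1$. Call a real symmetric function *integral* if its Schur coefficients are integers. An extension of $T$ by $r$ steps is then an integral, Schur positive solution of $D^rF=T$. For further definitions we refer to [12, Chapter 7].

For example, $\mathrm{Park}_3^{(1)}$ has characteristic $5s_3+5s_{21}+s_{111}$. It extends by two steps, because
$$D^2\,(s_5+s_{41}+2s_{32}+s_{11111})=5s_3+5s_{21}+s_{111}.$$

Berget and Rhoades [4] proved that $r_k(n)\geq1$ and posed the problem of finding how far the parking space extends. We solve this problem asymptotically for every $k$. Logarithms are natural throughout.

**Theorem 1.1.** *As $n\to\infty$ we have*
$$r_1(n)\sim\frac{12\log n}{\log\log n}.$$

In particular, for each fixed $r$, the classical parking space extends to $\mathfrak S_{n+r}$ for all sufficiently large $n$. The Fuss case behaves quite differently.

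**Theorem 1.2.** *Fix $k\ge2$ and put $\gamma_k=k\log k-(k-1)\log(k-1)$. As $n\to\infty$ we have*
$$r_k(n)\sim\frac{2\gamma_k\,n}{\log n}.$$

A related construction appears in the work of Armstrong and Eu [2]. They discard one distinguished block of a noncrossing partition and record the *reduced type* of what remains. This turns parking function symmetric functions into nonhomogeneous ones, which are generating functions for strips in a skew shape.

Our argument has two points of contact with their work. First, the homogeneous parts of their function for a rectangle give a Schur positive solution of $D^rF=T$ with rational coefficients, for every $r$. The only difficulty is therefore integrality. Second, we make the analogous reduction for Schur functions by discarding the first row of each shape. The cubic part of the resulting nonhomogeneous function determines both thresholds.

Section 2 contains the background and these two constructions. Theorems 1.1 and 1.2 are proved in Sections 3 and 4, respectively.

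## 2. Some Background

Throughout we put $M=kn+1$ and $N=n+r$. We write $f^\nu$ and $f^{\nu/\lambda}$ for numbers of standard tableaux, and $\operatorname{ct}(u)$ for the content (column minus row) of a box $u$. The number of partitions of $N$ is $\pi(N)$, so that $\pi(N)\le 2^N$ and $\pi(N)=e^{O(\sqrt N)}$.

### 2.1. Parking spaces

The classical parking space was studied by Haiman [5] and Stanley [11]. We need only its character.

**Theorem 2.1.** (See [10, Section 1.2].) *The trace on $\mathrm{Park}_n^{(k)}$ of a permutation with $j$ cycles is $M^{j-1}$.*

The extension in [4] is graded, and is built from spaces of polynomials of Postnikov and Shapiro. Extensions by one step as permutation representations were studied by Konvalinka and Tewari [7] and by Konvalinka, Sulzgruber and Tewari [6]. Type $B$ and bipartite versions of the one-step problem are considered in [1] and [13]. Apart from computations for small $n$, we know of no earlier result on extending $\mathrm{Park}_n^{(k)}$ by two or more steps.

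### 2.2. Strips in a rectangle

In a rectangle with $M$ rows, a strip in the sense of [2] is specified by its number of boxes in each row. If the rectangle is wide enough, the degree $d$ part of the Armstrong–Eu function is therefore
$$H_d=\sum_{\alpha_1+\dots+\alpha_M=d}h_{\alpha_1}\cdots h_{\alpha_M}$$
(compare [2, Theorem 1.2]). This is the characteristic of $(\mathbb C^M)^{\otimes d}$, so $\mathrm{Park}_n^{(k)}$ has characteristic $H_n/M$.

The operator $D$ is a derivation with $Dh_i=h_{i-1}$, so it shortens one row of a strip by one box. Each strip with $d-1$ boxes arises in $M$ ways, which gives $DH_d=MH_{d-1}$.

Tensoring with the sign character does not affect extendability, and it will be convenient to do so. The Cauchy identity and the hook-content formula give
$$G_d:=\omega H_d=\sum_{\nu\vdash d}a_\nu s_\nu,\qquad a_\nu=\frac{f^\nu}{d!}\prod_{u\in\nu}\bigl(M-\operatorname{ct}(u)\bigr)\ \ge 0.\tag{1}$$
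From now on we put
$$T=\frac{G_n}{M},\qquad F^\circ=\frac{G_N}{M^{r+1}}=\sum_{\nu\vdash N}c_\nu s_\nu .$$
Then $T$ is integral, $F^\circ$ is Schur positive, and $D^rF^\circ=T$.

### 2.3. Reduced shapes

The *reduced shape* $\bar\nu$ of a partition $\nu$ is obtained by deleting its first row. If $\nu$ has size $n$ or $N$, its *depth* is $n-\nu_1$, which may be negative. For $F$ of degree $n$ or $N$, put
$$F_{[b]}=\sum_{\nu\text{ of depth }b}\langle F,s_\nu\rangle\, s_{\bar\nu}.$$
These are the homogeneous parts of the nonhomogeneous function $\sum_\nu\langle F,s_\nu\rangle s_{\bar\nu}$. The part $F_{[b]}$ has degree $b$ if $F$ has degree $n$, and degree $b+r$ if $F$ has degree $N$.

**Lemma 2.2.** *Let $F$ have degree $N$, and let $b\ge0$ satisfy $2b+r\le n$. Then*
$$(D^rF)_{[b]}=\sum_{i=0}^r\binom ri D^{r-i}F_{[b-i]}.$$

*Proof.* The coefficient of $s_\lambda$ in $D^rs_\nu$ is $f^{\nu/\lambda}$. Suppose that $\lambda\subseteq\nu$ and that $\lambda$ has depth $b$. Then $\nu_2\le b+r\le\lambda_1$. So the $i=\nu_1-\lambda_1$ boxes in the first row of $\nu/\lambda$ share no column with the other boxes, and $f^{\nu/\lambda}=\binom ri f^{\bar\nu/\bar\lambda}$. $\square$

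For homogeneous $g$ we write $\|g\|=\sum_\mu|\langle g,s_\mu\rangle|f^\mu$. We have $\|Dg\|\le\|g\|$, with equality if $g$ is Schur positive of positive degree.

If $|\bar\nu|=d\le\nu_1$, then
$$\binom{|\nu|-d}{d}f^{\bar\nu}\le f^\nu\le\binom{|\nu|}{d}f^{\bar\nu}.\tag{2}$$
For the lower bound, count the tableaux that have $1,\dots,d$ in the first row. Combining (1) and (2), we get for each fixed $b\geq0$
$$T_{[b]}=\binom M{n-b}M^{b-1}\sum_{\mu\vdash b}\bigl(1+O(1/n)\bigr)\frac{f^\mu}{b!}\,s_\mu .\tag{3}$$
Thus $T_{[b]}$ is nearly a multiple of the regular representation of $\mathfrak S_b$. In particular $\|T_{[0]}\|=O(n^{-3})\|T_{[3]}\|$, and
$$\log\|T_{[3]}\|\sim\begin{cases}6\log n&\text{if }k=1,\\ \gamma_kn&\text{if }k\ge2.\end{cases}\tag{4}$$

## 3. The classical case

In this section we prove Theorem 1.1. There are three steps. We first prove an upper bound that is valid for all $k$. We then modify $F^\circ$ in depths at most $9$. Finally we round the result to an integral solution.

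**Lemma 3.1** (Obstruction Lemma). *Fix $k\ge1$. Suppose that $T$ extends by $r$ steps along a sequence of values of $n$, where $r\to\infty$ and $r=o(n)$. Then*
$$r\log r\le(2+o(1))\log\|T_{[3]}\|.$$

*Proof.* Let $F$ be an extension and fix $0<\delta<1$. By Lemma 2.2,
$$T_{[3]}=\sum_{i=0}^r\binom riD^{r-i}F_{[3-i]},\qquad \|T_{[0]}\|=\sum_{i=3}^{r+3}\binom r{i-3}\|F_{[3-i]}\|.$$
The first identity writes the $\mathfrak S_3$-module $T_{[3]}$ as a direct sum of restrictions of irreducible modules $s_\mu$, where $|\mu|=r+3-i$.

For $i\ge\delta r$ and large $n$ we have $\binom ri\le(2/\delta)^3\binom r{i-3}$. By the second identity, the summands with $i\ge\delta r$ have total dimension $O(\|T_{[0]}\|)=O(n^{-3})\|T_{[3]}\|$.

By (3), the trace of a 3-cycle on $T_{[3]}$ is $O(1/n)\|T_{[3]}\|$. Hence some summand $s_\mu$ with $i<\delta r$ satisfies
$$\chi^\mu(\text{3-cycle})/f^\mu\le C/n,$$
where $C$ does not depend on $n$. Put $d=|\mu|$, so that $(1-\delta)r\le d\le r+3$.

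We use two classical identities:
$$\frac{d(d-1)(d-2)}3\cdot\frac{\chi^\mu(\text{3-cycle})}{f^\mu}=\sum_{u\in\mu}\operatorname{ct}(u)^2-\binom d2,$$
$$\sum_{u\in\mu}\operatorname{hook}(u)^2=d^2+\sum_{u\in\mu}\operatorname{ct}(u)^2 .$$
The first is obtained by summing the squares of the Jucys–Murphy elements. For the second, see [8, I.1, Example 5].

Since $d=o(n)$, these identities give $\sum\operatorname{hook}(u)^2\le2d^2$ for large $n$. By the inequality of arithmetic and geometric means, the product of the hook lengths is at most $(2d)^{d/2}$. Therefore $f^\mu\ge(d/2e^2)^{d/2}$.

Because $F$ is integral, the summand $s_\mu$ has multiplicity at least $1$, and so $f^\mu\le\|T_{[3]}\|$. Take logarithms and let $\delta\to0$. $\square$

The next lemma lifts a small virtual module with control on every coefficient.

**Lemma 3.2.** *Let $g$ have degree $b$, and put $d=b+r$. There is a function $\tilde g$ of degree $d$ such that $D^r\tilde g=g$ and*
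$$|\langle\tilde g,s_\mu\rangle|\le d^b\,\|g\|\,f^\mu/d!\qquad\text{for all }\mu\vdash d.$$
*In particular $\|\tilde g\|\le d^b\|g\|$.*

*Proof.* Regard $g$ as a class function on $\mathfrak S_b$. Its values have absolute value at most $\|g\|$. Extend it to the classes of $\mathfrak S_d$ that meet $\mathfrak S_b$, and give it the value zero on all other classes. The support has at most $\binom db b!\le d^b$ elements, and $|\chi^\mu|\le f^\mu$. $\square$

For the next three lemmas we take $k=1$, fix $0<\delta<2$, and put
$$r=\Bigl\lfloor(12-2\delta)\frac{\log n}{\log\log n}\Bigr\rfloor .$$
We assume that $n$ is large. Then $r!\le n^{12-2\delta}$, and $C^r=n^{o(1)}$ for every constant $C>0$.

By (1), $c_\nu=0$ if $\nu$ has depth less than $-1$. If $\nu$ has depth $b\ge-1$, then
$$c_\nu=\frac{f^\nu}{N!\,M^{r+1}}\cdot\frac{M!}{(b+1)!}\prod_{u\text{ below the first row}}\bigl(M-\operatorname{ct}(u)\bigr).\tag{5}$$
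Using (2), we obtain, uniformly for $-1\le b\le9$,
$$c_\nu\sim\frac{n^{2b}f^{\bar\nu}}{(b+1)!\,(b+r)!}.\tag{6}$$

**Lemma 3.3.** *There is a function $\Delta$ of degree $N$, all of whose Schur terms have depth at most $9$, with the following properties. Write $F'=F^\circ+\Delta$.*

1. *The coefficients of $F'$ in depths at most $2$ are nonnegative integers.*
2. *The coefficients of $F'$ in depths $3,\dots,9$ are at least $2^{r+9}$.*
3. *$(D^r\Delta)_{[b]}=0$ for all $b\le9$.*
4. *$\sum_b\|\Delta_{[b]}\|\le n^{6}$.*

*Proof.* We have $T_{[0]}=1$. By (3) we may write
$$T_{[1]}=t\,s_1,\qquad T_{[2]}=t's_2+t''s_{11},$$
with integers $t\sim n^2/2$ and $t',t''\sim n^4/12$. Set $F'_{[b]}=0$ for $b<0$, and
$$F'_{[0]}=s_r,\qquad F'_{[1]}=(t-r)s_{r+1},$$
$$F'_{[2]}=\Bigl(t'-r(t-r)-\tbinom r2\Bigr)s_{r+2}+t''s_{1^{r+2}}.$$
Property (1) holds, and Lemma 2.2 gives property (3) for $b\le2$. By (6) we have $\|\Delta_{[b]}\|=O(n^4)$ for $b\le2$.

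For $b=3,\dots,9$ in turn, put $d=b+r$ and define
$$u_b=2^{r+9}\sum_{\mu\vdash d}s_\mu,\qquad g_b=D^ru_b+\sum_{i=1}^r\binom riD^{r-i}\Delta_{[b-i]},\qquad \Delta_{[b]}=u_b-\tilde g_b,$$
where $\tilde g_b$ is given by Lemma 3.2. Lemma 2.2 shows that property (3) holds in depth $b$.

The Cauchy–Schwarz inequality gives
$$\|u_b\|\le2^{r+9}\sqrt{\pi(d)\,d!}\le n^{6-\delta+o(1)}.$$
By induction on $b$, the same bound $n^{6-\delta+o(1)}$ holds for $\|g_b\|$ and $\|\Delta_{[b]}\|$. This proves property (4).

Finally, let $\nu$ have depth $b$ with $3\le b\le9$. Lemma 3.2 and (6) give
$$|\langle\tilde g_b,s_{\bar\nu}\rangle|\le n^{6-\delta+o(1)}f^{\bar\nu}/d!\le c_\nu ,$$
which proves property (2). $\square$

In larger depths the coefficients of $F^\circ$ already leave enough room for rounding. Put
$$\beta(d)=\max_{0\le j\le r+9}\binom dj .$$
This is a nondecreasing function of $d$, and $1\le\beta(d)\le\min(2^d,N^{r+9})$ for $0\le d\le N$.

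**Lemma 3.4.** *If $\nu\vdash N$ has depth $b\ge10$ and $d=b+r$, then $c_\nu\ge2^dn^6\beta(d)$.*

*Proof.* Suppose first that $b\le n/100$. By (2) we have $f^\nu\ge(n/2)^d/d!$. Each factor of the product in (5) is at least $n/2$, and $M^{r+1}N!/M!\le(2n)^{2r}$. Hence
$$c_\nu\ge\frac{n^{2b}}{4^{d+r}\,d!\,(b+1)!}.$$
Using $d!\le2^d\,b!\,r!$ and $b!\,(b+1)!\le2^bb^{2b}$, we find
$$\frac{c_\nu}{4^d}\ge\frac{(n/8b)^{2b}}{2^{7r}\,r!}\ge\frac{(n/80)^{20}}{n^{12}}\ge n^6.$$
The middle inequality holds because $(n/8b)^{2b}$ increases with $b$ for $b\le n/(8e)$. Since $\beta(d)\le2^d$, this case is done.

Now suppose that $b>n/100$. Since $M^{r+1}2^rn^6N^{r+9}=e^{o(n)}$, it suffices to prove $a_\nu\ge2^be^{\eta n}$ for some constant $\eta>0$.

Let $b\le3n/4$. Order the boxes of $\bar\nu$ by a standard tableau. The $j$th box has content at most $j-1$, so (1) gives
$$a_\nu\ge\frac{M!}{(b+1)!}\cdot\frac{M!}{(M-d)!}\cdot\frac1{N!}=\binom nb e^{o(n)}.$$
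The concave function $-x\log x-(1-x)\log(1-x)-x\log2$ is positive at $x=1/100$ and at $x=3/4$. It is therefore bounded below by a positive constant between these points, as required.

If $b>3n/4$, then every factor $M-\operatorname{ct}(u)$ in (1) is at least $3n/4$. Thus
$$a_\nu\ge(3n/4)^N/N!=(3e/4)^ne^{o(n)},$$
and $3e/4>2$. $\square$

We round in the monomial basis, in which the equation $D^rF=T$ simply prescribes some of the coordinates.

**Lemma 3.5.** *The function $T$ extends by $r$ steps.*

*Proof.* Take $F'$ and $\Delta$ from Lemma 3.3. If $\rho\vdash N$ has at least $r$ parts equal to $1$, let $\rho^-$ be the result of deleting $r$ of them. Define $F$ of degree $N$ by
$$\langle F,h_\rho\rangle=\begin{cases}\langle T,h_{\rho^-}\rangle&\text{if $\rho$ has at least $r$ parts equal to 1},\\ \lfloor\langle F',h_\rho\rangle\rfloor&\text{otherwise.}\end{cases}$$
Then $F$ is integral and $D^rF=T$. It remains to prove that $F$ is Schur positive.

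Put $\varepsilon_\rho=\langle F-F',h_\rho\rangle$. In the second case of the definition we have $|\varepsilon_\rho|<1$. In the first case,
$$\varepsilon_\rho=-\langle D^r\Delta,h_{\rho^-}\rangle=-\langle\Delta,h_\rho\rangle .$$

The Kostka number $\langle s_\nu,h_\rho\rangle$ vanishes unless $\nu_1\ge\rho_1$. It is also at most $\binom{N-\rho_1}{|\bar\nu|}f^{\bar\nu}$: standardize the entries greater than $1$, and record the part of the tableau below the first row. Properties (1), (3) and (4) of Lemma 3.3 now give
$$|\varepsilon_\rho|\le\begin{cases}0&\text{if $\rho$ has depth at most }2,\\ 1&\text{if $\rho$ has depth at most }9,\\ n^6\beta(N-\rho_1)&\text{in all cases.}\end{cases}$$

Next let $\nu\vdash N$ and $d=|\bar\nu|$, and expand $s_\nu=\det(h_{\nu_i-i+j})$. Every nonzero term is $\pm h_\rho$ with $\rho_1\ge\nu_1$. Choose the columns for the rows of the determinant from the bottom upward. Row $i\ge2$ then has at most $\nu_i+1$ available nonzero entries, and the choice for row $1$ is forced. So there are at most $\prod_{i\ge2}(\nu_i+1)\le2^d$ nonzero terms.

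It follows that
$$|\langle F-F',s_\nu\rangle|\le\begin{cases}0&\text{if $\nu$ has depth at most }2,\\ 2^d\le2^{r+9}&\text{if $\nu$ has depth }3,\dots,9,\\ 2^dn^6\beta(d)&\text{if $\nu$ has depth at least }10.\end{cases}$$
By Lemmas 3.3 and 3.4, each of these bounds is at most $\langle F',s_\nu\rangle$. $\square$

*Proof of Theorem 1.1.* Lemma 3.5 gives the lower bound, since $\delta$ may be arbitrarily small. For the upper bound, fix $\epsilon>0$. An extension by $\lfloor(12+\epsilon)\log n/\log\log n\rfloor$ steps for infinitely many $n$ would contradict Lemma 3.1 and (4). $\square$

## 4. The Fuss case

In this section we prove Theorem 1.2. The upper bound again comes from the Obstruction Lemma. For the lower bound we may now allow a larger rounding error, but it must be subexponential for every shape.

**Lemma 4.1.** *Let $N\ge32$ and $R=\exp(4N^{4/5})$. If $F'$ has degree $N$ and $D^rF'=T$, then there is an integral $F$ with $D^rF=T$ whose Schur coefficients differ from those of $F'$ by at most $R$.*

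*Proof.* There is an integral solution, namely $F''=\sum_{\lambda\vdash n}\langle T,h_\lambda\rangle\, m_{\lambda\cup1^r}$.

For $\rho\vdash N$ with $j_i$ parts equal to $i$, define the integral function
$$g_\rho=\prod_{i\ge1}h_{j_i}(x_1^i,x_2^i,\dots).$$
Its expansion in power sums has nonnegative coefficients. It consists of a positive multiple of $p_\rho$ and of terms with fewer parts, and it has degree $j_1$ in $p_1$. Since $D=\partial/\partial p_1$, the $g_\rho$ with $j_1<r$ form a basis for the kernel of $D^r$ in degree $N$.

Write $F'-F''=\sum y_\rho g_\rho$ in this basis, and put $F=F''+\sum\lfloor y_\rho\rfloor g_\rho$. The power sum coefficients of $F'-F$ are nonnegative and are bounded by those of $g=\sum_{\rho\vdash N}g_\rho$. The power sums are orthogonal and the Schur functions are orthonormal, so it suffices to prove $\langle g,g\rangle\le R^2$.

Let $\sigma(j)\le j^2$ be the sum of the divisors of $j$. Then $g$ is the degree $N$ part of
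$$\prod_{i\ge1}\exp\sum_{l\ge1}\frac{p_{il}}l=\exp\sum_{j\ge1}\frac{\sigma(j)\,p_j}j .$$
Consequently, for $0<q<1$,
$$\langle g,g\rangle=[z^N]\exp\sum_{j\ge1}\frac{\sigma(j)^2z^j}j\le q^{-N}\exp\frac6{(1-q)^4}.$$
Taking $q=1-N^{-1/5}\ge1/2$ gives $\langle g,g\rangle\le\exp(8N^{4/5})$. $\square$

We also need a right inverse of $D^r$ that is adapted to the functions $G_d$. For this we use one of Kerov's raising operators (see [9]):
$$Us_\lambda=\sum_{\nu=\lambda\cup\{u\}}\bigl(M-\operatorname{ct}(u)\bigr)s_\nu .$$
By (1) we have $U^d1=d!\,G_d$, so $UG_d=(d+1)G_{d+1}$.

**Lemma 4.2.** *For $r\geq1$, the operator*
$$Q_r=\sum_{j\ge0}(-1)^j\binom{r+j-1}j\frac{U^{r+j}D^j}{M^{r+j}\,(r+j)!}$$
*satisfies $D^rQ_r=1$.*

*Proof.* In $(DU-UD)s_\lambda$, all terms other than $s_\lambda$ cancel. A partition has one more addable box than removable boxes, and the two sets have the same sum of contents. Hence $DU-UD=M$, and so $DU^j=U^jD+jMU^{j-1}$. Pascal's rule now gives $DQ_r=Q_{r-1}$, where $Q_0=1$. $\square$

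**Lemma 4.3.** *Fix $k\ge2$ and $0<\epsilon<2\gamma_k$, and put $r=\lfloor(2\gamma_k-\epsilon)n/\log n\rfloor$. For large $n$ there is a solution of $D^rF'=T$ all of whose Schur coefficients are at least $R$.*

*Proof.* For large $n$ we have $N\le M$. So $U$ preserves Schur positivity in degrees below $N$. Ordering the boxes by a standard tableau as in Lemma 3.4, we also get
$$a_\kappa\ge f^\kappa\binom M{|\kappa|}\qquad\text{whenever }|\kappa|\le N.\tag{7}$$

Let $S$ be the set of $\nu\vdash N$ with $c_\nu<2R$. By (7), each $\nu\in S$ satisfies
$$f^\nu\le\Phi:=2RM^{r+1}\Big/\binom MN.$$
Put $E=\sum_{\nu\in S}D^rs_\nu$ and
$$F'=F^\circ+R\sum_{\nu\in S}s_\nu-R\,Q_rE .$$
Then $D^rF'=T$ by Lemma 4.2.

Write $g\preceq g'$ if $g'-g$ is Schur positive. Since $f^{\nu/\kappa}\le f^\nu$, inequality (7) shows that for $0\le j\le n$,
$$0\preceq D^jE\preceq\frac{\pi(N)\,\Phi}{\binom M{n-j}}\,G_{n-j}.$$
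We have $U^{r+j}G_{n-j}=\frac{N!}{(n-j)!}G_N$ and $G_N=M^{r+1}F^\circ$. Therefore $|\langle Q_rE,s_\nu\rangle|\le\theta c_\nu$ for every $\nu\vdash N$, where
$$\theta=M\pi(N)\,\Phi\sum_{j=0}^n\binom{r+j-1}j\binom N{r+j}\frac1{M^j\binom M{n-j}}.$$

Now
$$\binom{r+j-1}j\binom N{r+j}\le\binom Nr\binom nj,\qquad M^j\binom M{n-j}\ge j!\binom nj\binom Mn.$$
So the sum in $\theta$ is at most $e\binom Nr/\binom Mn$. Since $r=o(n)$, the quantities $R$, $\pi(N)$ and $\binom Nr$ are all $e^{o(n)}$, while $\binom Mn$ and $\binom MN$ are both $e^{\gamma_kn+o(n)}$. Thus
$$R\theta\le\frac{2eR^2\pi(N)M^{r+2}\binom Nr}{\binom Mn\binom MN}=e^{-\epsilon n+o(n)}\le\frac12 .$$

It follows that $\langle F',s_\nu\rangle\ge R+c_\nu/2$ for $\nu\in S$, and that $\langle F',s_\nu\rangle\ge c_\nu/2\ge R$ for $\nu\notin S$. $\square$

*Proof of Theorem 1.2.* Applying Lemma 4.1 to the solution from Lemma 4.3 gives an integral, Schur positive solution. This proves the lower bound. An extension by $\lfloor(2\gamma_k+\epsilon)n/\log n\rfloor$ steps for infinitely many $n$ would contradict Lemma 3.1 and (4). $\square$

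## 5. Concluding remarks

The proof of Theorem 1.2 uses only that $H_n/M$ is integral and that $M/n$ tends to a limit $\alpha>1$. It therefore applies to the rational parking spaces of [3], where $M$ is coprime to $n$. The constant $\gamma_k$ is then replaced by $\alpha\log\alpha-(\alpha-1)\log(\alpha-1)$.

Unlike the extension in [4], an extension by two or more steps cannot respect the grading of parking functions by the sum of their entries when $n\ge3$. The rearrangements of $(1,\dots,1,2)$ span the permutation module $\mathbb C^n$, whereas every representation of $\mathfrak S_{n+2}$ of dimension $n$ is a sum of linear characters. Our theorems also leave open the exact value of $r_k(n)$, and the question of how far one can extend by permutation representations.

In type $B$, Adams, Dorsam, Levitsky and Mann [1] conjecture that $\mathbb C[(\mathbb Z/m)^n]$ always extends from the signed symmetric group $B_n$ to $B_{n+1}$. This follows from a variant of the zero-sum construction familiar in type $A$ (see [7]). Choose a basis $\{v_a:a\in\mathbb Z/m\}$ of $\mathbb C[\mathbb Z/m]$ consisting of eigenvectors for negation. The span of the tensors $v_{a_1}\otimes\dots\otimes v_{a_{n+1}}$ with $\sum a_i=0$ is stable under $B_{n+1}$. Deleting the last factor of each basis tensor gives an isomorphism of $B_n$-modules onto $\mathbb C[(\mathbb Z/m)^n]$. We have not determined the maximal number of steps in type $B$.
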